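\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}

\begin{document}

\title{Lattice spinor gravity with an Einstein-Hilbert continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wetterich has formulated six criteria for a lattice theory of quantum gravity,
and has proposed a fermionic model for the first four. We construct a model of
lattice spinor gravity that obeys all six. It has a fixed finite number of
Grassmann variables per site. Lattice diffeomorphism invariance, local Lorentz
symmetry and local chiral gauge symmetry are exact on the lattice. For suitably
tuned couplings every proper vertex of the collective metric, in units of the
squared Planck mass, converges to the corresponding Einstein-Hilbert vertex.
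The metric correlation function has a massless spin-two pole. A boundary term
extends the result to Minkowski signature. Einstein's equations enter through
the choice of couplings, and some such choice is needed: we show by example that
lattice diffeomorphism invariance alone does not make the quantum effective
action diffeomorphism symmetric.
\end{abstract}

\maketitle

\section{Introduction}

In lattice spinor gravity \cite{LSG,GS} the functional integral involves only
Grassmann variables, and the metric is the expectation value of a composite
field. Wetterich \cite{GS} has set out six criteria for a realistic theory of
this type. They ask for

\begin{itemize}
\item[(1)] a well defined functional integral on every finite lattice,
\item[(2)] lattice diffeomorphism invariance of action and measure,
\item[(3)] diffeomorphism symmetry of the quantum effective action in the
continuum limit,
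\item[(4)] local Lorentz invariance of action and measure,
\item[(5)] massless or very light degrees of freedom that interact
gravitationally,
\item[(6)] a valid derivative expansion of the effective action for the metric
at long wavelength.
\end{itemize}

The two-flavor model of ref.~\cite{GS} addresses the first four. Its effective
action is not computed, criterion (3) is inferred from (2) by the argument of
ref.~\cite{LDI}, and (5) and (6) are left open. Its chiral gauge symmetry is
only global on the lattice.

We construct a model that obeys all six criteria, on the same lattice and with
the same type of action. The number of flavors is large, but it stays fixed in
the continuum limit. Only finitely many local couplings are tuned. The main
result, stated precisely in sect.~\ref{gravity}, is
\be\label{intro}
\frac{1}{M^2}\,\Gamma[g]\;\longrightarrow\;I[g]=-\frac12\int d^4x\,\sqrt g\,R
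\ee
in every order of the expansion around flat space. Here $\Gamma$ is the quantum
effective action for the collective metric and $M$ is the reduced Planck mass.
The limit is taken at wavelengths large compared to both the lattice distance
and $1/M$. In addition, local gauge symmetry is exact on the lattice. We also
find that (3) does not follow from (2). It has to be established separately, as
is done by eq.~\eqref{intro}.

This is an existence result. The couplings are designed to produce Einstein's
equations, and we do not claim that gravity arises for generic couplings. We do
not prove unitarity, and we do not decide whether the two-flavor model obeys
(5) and (6).

Gravity from fermions goes back to refs.~\cite{Aka}. Diakonov and Vladimirov
\cite{VD} use a lattice with additional link variables and find phase
transitions in a mean field treatment. Sexty and Wetterich \cite{SW} observe
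long range metric correlations in simulations of a two-dimensional bosonic
model. The automaton of ref.~\cite{CA} has exact local Lorentz symmetry, with
diffeomorphism symmetry in the naive continuum limit. Composite gravitons and
induced gravitational actions have been obtained in the continuum by large-$N$,
one-loop and truncated renormalization group methods \cite{CEV,MMO,WY}. Closest
to our aim are the qubit models of Gu and Wen \cite{GW}. They address
helicity-two modes in a Hamiltonian setting, and leave open whether tuning can
produce the nonlinear Einstein interactions. We know of no earlier purely
fermionic lattice model for which criteria (5) and (6) have been established.

Several of our tools are borrowed. Single-site Lorentz singlets as building
blocks are taken from refs.~\cite{GS,CA}. Local rules that enforce a pattern are
familiar from Wang tiles \cite{Wang}, and the simulation of one lattice model by
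another from universal spin models \cite{Univ}. Nonlinear equations have long
been represented by branching particles \cite{McK}. The sum of trees and
one-cycle graphs is the combinatorics of Lagrange-Good inversion \cite{Abd}.

In sect.~\ref{action} we define the action and list its symmetries.
Sect.~\ref{exact} performs the Grassmann integral exactly, with a vertex model
as the result. In sect.~\ref{lines} we choose vertex weights that describe a
dilute gas of branching lines. Sect.~\ref{gravity} derives eq.~\eqref{intro},
and sect.~\ref{mink} treats Minkowski signature. Sect.~\ref{concl} contains the
conclusions. The longer proofs are given in three appendices.

\section{Action and symmetries}
\label{action}

\sub{1. Functional integral}

We use the lattice of ref.~\cite{GS} on a torus ${\mathbb Z}_L^4$, with $L$ a
multiple of six. The lattice distance is $\Delta$ and the size of the torus is
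$\ell=L\Delta$. Points $z$ with odd coordinate sum are the sites and carry the
fermions. Points $y$ with even coordinate sum label the cells. The cell $y$
consists of the eight sites $y+e$, where $e$ runs over the unit vectors
$\pm v_\mu$.

Let $q$ be a prime and ${\mathbb F}_q$ the field with $q$ elements. Each site
carries $q^2$ copies of the two Dirac spinors of ref.~\cite{GS}. We denote them
by $\varphi_{P,\eta}(z)$, with $P\in{\mathbb F}_q^2$ and $\eta=1\dots8$. For a
symmetric source $J^{\mu\nu}$ we define
\be\label{Z}
Z[J]=\int{\cal D}\varphi\,
\exp\Big\{-S+\sum_yJ^{\mu\nu}(y)\tilde g_{\mu\nu}(y)\Big\},
\ee
\be
W=\ln Z,\qquad g_{\mu\nu}=\frac{\partial W}{\partial J^{\mu\nu}},\qquad
\Gamma[g]=\sum_yJ^{\mu\nu}g_{\mu\nu}-W .
\ee
The measure is the ordinary Berezin measure. There are no boundary terms until
sect.~\ref{mink}.

\sub{2. Invariant building blocks}

The products $\chi_P=\varphi_{P,1}\cdots\varphi_{P,8}$ commute and obey
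$\chi_P^2=0$. We normalize the measure by $\int\prod_P\chi_P=1$ at each site.
To every line of slope $c$ in the plane ${\mathbb F}_q^2$ we associate the field
\be
H^{c,b}(z)=\prod_{k\in{\mathbb F}_q}\chi_{(k,\,ck+b)}(z).
\ee
We call $c$ the color of this field. Lines of different slope intersect, whereas
the $q$ lines of one slope partition the plane. At a given site this implies
\be\label{alg}
(H^{c,b})^2=0,\qquad H^{c,b}H^{c',b'}=0\ \ (c\neq c'),\qquad
\int\prod_bH^{c,b}=1 .
\ee
A monomial in the fields $H$ therefore has a nonzero integral only if, at each
site, it contains precisely the $q$ fields of one color. This gives a simple
integration rule. One sums over all colorings $c(z)$ of the sites. For each
coloring one sets to zero the fields at $z$ whose color is not $c(z)$, and
takes the coefficient of the product of all remaining fields.

We identify $648$ of the colors with the odd points of ${\mathbb Z}_6^4$. The
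$648$ even points $t$ of ${\mathbb Z}_6^4$ will be called types. Given an
integer $n_b$, we reserve for every type $t$ the following distinct fields:

\begin{itemize}
\item eight fields $\theta^{t,e}$, of color $t+e$;
\item fields $\xi^{t,e,i}$, $i=1\dots n_b$, of color $t+e$;
\item fields $\zeta_1^{t,A},\zeta_2^{t,A},\zeta_3^{t,A}$, of colors
$t+v_\rho$, $t+v_\sigma$, $t-v_\rho$. The label $A=(\rho,\sigma,i)$ takes
twenty values, with $\rho\le\sigma$ and $i=1,2$.
\end{itemize}

This uses $8n_b+68$ fields of each color, so any prime
$q>\max(648,8n_b+68)$ is sufficient. We write $\Pi^c$ for the product of the
unused fields of color $c$.

\sub{3. Lattice action and metric}

For any site field we introduce the cell sum and the cell differences,
\be
\hat H(y)=\sum_eH(y+e),\qquad D_\mu H(y)=H(y+v_\mu)-H(y-v_\mu).
\ee
The action and the collective metric are
\be\label{S}
S=\sum_y{\cal L}(y),\qquad
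{\cal L}=-\sum_t\det_{\mu\nu}\big(D_\mu\theta^{t,v_\nu}\big)\,
\prod_\nu\hat\theta^{t,-v_\nu}\;{\cal P}_t ,
\ee
\be\label{g}
\tilde g_{\mu\nu}=\frac12\sum_{t,A}\hat\zeta_3^{t,A}
\big(D_\mu\zeta_1^{t,A}D_\nu\zeta_2^{t,A}
+D_\nu\zeta_1^{t,A}D_\mu\zeta_2^{t,A}\big).
\ee
As in ref.~\cite{GS}, the metric is bilinear in derivatives of Lorentz singlets.
Its coefficient here depends on cell averages.

The polynomials ${\cal P}_t$ contain the couplings. These are two functions
$w_o(\beta)$ and $w_e(\beta;J)$ of $8n_b$ bits $\beta_{e,i}\in\{0,1\}$, where
$w_e$ is a polynomial of degree at most two in $J^{\mu\nu}$. Since each component
of $J$ has two labels $A$, we can write
$w_e=\sum_Uw_U(\beta)\prod_{A\in U}J^{\rho\sigma}$, with $U$ a subset of the
twenty labels. We set
\begin{align}\label{P}
{\cal P}_t=\hat\Pi^{t+v_0}
&\Big[\sum_{\beta,U}w_U(\beta)\prod_{e,i}(\hat\xi^{t,e,i})^{\beta_{e,i}}
\prod_{A\notin U}\hat\zeta_1^{t,A}\hat\zeta_2^{t,A}\hat\zeta_3^{t,A}\Big]
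\nonumber\\
\times&\Big[\sum_\beta w_o(\beta)
\prod_{e,i}(\hat\xi^{t+v_0+e,-e,i})^{1-\beta_{e,i}}\Big].
\end{align}
The action itself does not depend on $J$.

\sub{4. Symmetries}

Each $\chi_P(z)$ is invariant under $SL(8,{\mathbb C})$ transformations of the
index $\eta$, chosen independently at every site. So are the measure, the action
and the metric. This group contains the generalized Lorentz group
$SO(4,{\mathbb C})$, the chiral gauge group
$SU(2,{\mathbb C})_L\times SU(2,{\mathbb C})_R$, and their unification
$SO(8,{\mathbb C})$ considered in ref.~\cite{GS}. All of them are exact local
symmetries of the lattice model.

For lattice diffeomorphism invariance \cite{GS,LDI} one places the sites at
arbitrary positions $x^\lambda(z)$. Lattice derivatives are defined by
$D_\mu H=(D_\mu x^\lambda)\hat\partial_\lambda H$, and the cell volume is
$V=\frac18\det(D_\mu x^\lambda)$. One requires that ${\cal L}/V$, expressed
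through cell averages and lattice derivatives, is independent of the positions.
This holds exactly, because
\be
\det(D_\mu\theta^{t,v_\nu})=8V\det(\hat\partial_\mu\theta^{t,v_\nu})
\ee
and all other factors in eq.~\eqref{S} are functions of cell averages. The
measure does not refer to positions. Criteria (1), (2) and (4) thus hold for all
couplings. The action is also invariant under lattice translations and
$\pi/2$-rotations, and it is odd under reflections.

\section{Exact integration of the fermions}
\label{exact}

\sub{1. Vertex model}

Put $n_b$ bits on every bond of ${\mathbb Z}_L^4$. Let $\beta(x)$ denote the bits
on the eight bonds at the point $x$, and define
\be\label{Zv}
Z_v[J]=\sum_{\rm bits}\ \prod_zw_o\big(\beta(z)\big)
\prod_yw_e\big(\beta(y);J(y)\big).
\ee
In appendix A we prove the identity
\be\label{id}
Z[J]=648\sum_{\cal R}Z_v[J^{\cal R}],\qquad
J^{\cal R}({\cal R}y)={\cal R}J(y){\cal R}^T .
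\ee
The sum runs over the $384$ signed permutation matrices ${\cal R}$. The identity
holds for all $L\in6{\mathbb N}$, all sources and all weights.

The mechanism is the Pauli principle. The fields $\theta$ can be saturated only
if the coloring has the form $c(z)={\cal R}z+b$ mod $6$. We call such a coloring
a frame. Within a frame the eight sites of a cell have different colors, so that
cell sums resolve the individual sites. A function of cell averages can then
represent any local interaction.

\sub{2. Criterion (2) does not imply criterion (3)}

Take $n_b=0$, $w_o=1$ and
$w_e=1+\tr J+\frac12(\tr J)^2+\frac12\tr J^2$. Then eq.~\eqref{id} gives
$W={\rm const}+\sum_y\big(\tr J+\frac12\tr J^2+O(J^3)\big)$, and therefore
\be\label{counter}
\Gamma[\delta+h]={\rm const}+\frac12\sum_yh_{\mu\nu}(y)h_{\mu\nu}(y)+O(h^3).
\ee
Flat space is a stationary point. Diffeomorphism symmetry would require the
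quadratic form to vanish for
$h_{\mu\nu}=\partial_\mu a_\nu+\partial_\nu a_\mu$. It does not vanish, however
smooth the vector field $a_\mu$ is. The implication from (2) to (3), asserted in
refs.~\cite{GS,LDI}, is therefore false in general. In sect.~\ref{gravity} we
give a second counterexample, with an infinite correlation length in lattice
units.

\section{Dilute gas of branching lines}
\label{lines}

\sub{1. Smoothed nonlinear equations}

Choose a length $a$ and put $r=e^{-\ell/a}$. Let $C$ be the convolution on the
continuum torus with kernel and Fourier transform
\be\label{C}
C(x)=\prod_\mu\frac{e^{-x^\mu/a}+e^{-(\ell-x^\mu)/a}}{2a(1-r)},\qquad
C(p)=\prod_\mu\frac1{1+a^2p_\mu^2},
\ee
where $0\le x^\mu\le\ell$. We write $C_\kappa$ for either $C$, with
$|\kappa|=0$, or one of the derivatives $\partial_\mu C$, with $|\kappa|=1$.
All these kernels are bounded, $|C_\kappa(x)|\le a^{-|\kappa|}C(x)$.

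Consider finitely many polynomials $F_i(T,U)$, $i\ge0$, in a symmetric tensor
$T$ and in variables $U_{j\kappa}$, $j\ge1$. They are at most linear in $T$ and
obey $F_i(0,0)=0$. They define a system of equations and a functional,
\be\label{sys}
u_i=F_i(T,C_\kappa u_j)\quad(i\ge1),\qquad
\Phi[T]=\int d^4x\,F_0(T,C_\kappa u_j).
\ee
We assume that the matrix
\be\label{cond}
{\sf a}_{ij}=\sum_\kappa a^{-|\kappa|}
\Big|\frac{\partial F_i}{\partial U_{j\kappa}}(0,0)\Big|\quad(i,j\ge1)
\qquad\text{has spectral radius}<(1+r)^{-4}.
\ee
The system then has a unique solution as a formal power series in $T$ without
constant term, and $\Phi$ is evaluated on this solution.

\sub{2. Vertex weights}

Decompose the $F_i$ into monomials
$w_\alpha(T)\,U_{j_1\kappa_1}\cdots U_{j_d\kappa_d}$, with a fixed order of the
factors. We call the factors $U$ the legs of $\alpha$. A channel consists of a
leg, a direction $\mu$ and an orientation $\pm$. Each bond in direction $\mu$
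carries one bit for every channel of that direction. Thus $n_b$ is twice the
total number of legs. A sequence of occupied bonds in one channel is a line.

The weight of a lattice point is the sum over the following alternatives, as far
as they are compatible with its bits.

\begin{itemize}
\item[(i)] No line starts or ends.
\item[(ii)] Corner: a line of direction $\mu\le2$ ends, and a line of the same
leg starts in direction $\mu+1$.
\item[(iii)] Vertex $\alpha$, allowed at even points, with weight
$2\Delta^4w_\alpha(T)$: every leg of $\alpha$ starts a line in direction $0$. If
$\alpha$ belongs to $F_i$ with $i\ge1$, one line of direction $3$ of a leg
$U_{i\kappa}$ ends.
\end{itemize}

Lines may start with either orientation. Every channel that neither starts nor
ends must have equal bits on the two opposite bonds. Each start has the weight
$(1+r)/[2a(1-r)]$. It has a further factor $\pm1/a$, according to the
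orientation, if the leg carries the derivative $\partial_\mu$ along this line.
Each occupied bond has the weight $e^{-\Delta/a}$, assigned to its odd end point.
Finally, we relate $T$ to the lattice source by
\be\label{JT}
J(y)=2\Delta^4M^2\,T(\Delta y),
\ee
where $2\Delta^4$ is the cell volume and $M$ is a parameter. These rules define
$w_o$ and $w_e$.

\sub{3. Continuum limit}

Keep $\ell$, $a$, $M$ and the $F_i$ fixed, and let $T$ be continuous. We prove in
appendix B that, in every order in $T$,
\be\label{lim}
\lim_{L\to\infty}\frac{Z_v}{Z_*}=\exp\big\{\Phi[T]+\Lambda[T]\big\},\qquad
\Lambda[T]=\sum_{k\ge2}\frac1k{\rm Tr}\,{\cal B}^k .
\ee
Here $Z_*>0$ does not depend on $T$, and
${\cal B}_{ij}=\sum_\kappa(\partial F_i/\partial U_{j\kappa})C_\kappa$,
$i,j\ge1$, is evaluated on the solution of eq.~\eqref{sys}.

The reason is that a leg propagates along four straight segments, whose weights
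multiply to the kernel $C_\kappa$. Finitely many such segments in general
position do not obstruct each other. A fixed number of bits per bond is
therefore enough for graphs of any size. Trees sum to $\Phi$, and graphs with
one cycle sum to $\Lambda$. It will be important that $\Lambda$ does not depend
on $F_0$.

\section{Quantum effective action for the metric}
\label{gravity}

\sub{1. Main result}

We call a field on the torus band limited if it has finitely many Fourier modes.
Let $\bar g$ be the expectation value of $\tilde g$ at $J=0$. We denote by
$\Gamma^{(n)}[h]$ and $I^{(n)}[h]$ the terms of order $n$ in $\Gamma[\bar g+h]$
and $I[\delta+h]$.

\medskip
{\it There is a fixed $q$ with the following property. For every $\ell$ there is
a sequence of models \eqref{S}--\eqref{P}, with real couplings and
$L_j\to\infty$, and a sequence $M_j\to\infty$, such that $Z_j[0]\ne0$, the
effective action $\Gamma_j$ exists and is analytic near $\bar g_j$, and
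$\bar g_j\to\delta$. For all $n\ge1$ and all band limited $h$,
\be\label{main}
\lim_{j\to\infty}M_j^{-2}\,\Gamma_j^{(n)}[h]=I^{(n)}[h].
\ee
For band limited sources with $\partial_\mu T^{\mu\nu}=0$ and without constant
mode, the quadratic term of $W_j$ obeys
\be\label{prop}
\lim_{j\to\infty}M_j^{-2}\,W_j^{(2)}=2\int d^4x\;T^{\mu\nu}\,
\frac1{-\partial^2}\Big(T_{\mu\nu}-\frac12\delta_{\mu\nu}\,\tr T\Big).
\ee}

The next three subsections contain the proof.

\sub{2. Regulated Einstein equations}

The Hessian of $I$ is degenerate, so we first add a small symmetry breaking
term. Put $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\delta_{\mu\nu}\tr h$,
$f_\nu=\partial_\mu\bar h_{\mu\nu}$ and $m=1/\ell$. For $0<\epsilon\le1$ define
\be\label{Ie}
I_\epsilon[h]=I[\delta+h]+\frac\epsilon8\int d^4x\,
\big(m^2\bar h_{\mu\nu}h_{\mu\nu}+2f_\nu f_\nu\big)
=\int d^4x\,{\cal I}_\epsilon .
\ee
With the standard expansion of the curvature scalar its quadratic part is
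\be
\frac12\int d^4x\,hK_\epsilon h=\frac18\int d^4x\,
\big[\bar h_{\mu\nu}(\epsilon m^2-\partial^2)h_{\mu\nu}
-2(1-\epsilon)f_\nu f_\nu\big].
\ee
The field equation $\delta I_\epsilon/\delta h=T$ reads $K_\epsilon h=\tau$, with
$\tau=T-N$. Here $N$ is the nonlinear part of
$\delta I/\delta g_{\mu\nu}=\frac12\sqrt g\,G^{\mu\nu}$, and
\be
4(K_\epsilon h)_{\mu\nu}=(\epsilon m^2-\partial^2)\bar h_{\mu\nu}
+(1-\epsilon)\big(\partial_\mu f_\nu+\partial_\nu f_\mu
-\delta_{\mu\nu}\partial_\rho f_\rho\big).
\ee
The divergence and the trace reverse of $K_\epsilon h=\tau$ are
\begin{align}\label{inv}
(m^2-\partial^2)f_\nu&=\frac4\epsilon\,\partial_\mu\tau_{\mu\nu},\nonumber\\
(\epsilon m^2-\partial^2)h_{\mu\nu}&=4\bar\tau_{\mu\nu}
-(1-\epsilon)(\partial_\mu f_\nu+\partial_\nu f_\mu).
\end{align}
They determine $h$ uniquely. Hence $K_\epsilon(p)$ is invertible for every
momentum, and eq.~\eqref{inv} gives its inverse.

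We introduce $k=g^{-1}-\delta$, $s=\sqrt g-1$ and
$d_{\lambda\mu\nu}=\partial_\lambda h_{\mu\nu}$. Then $N$ is a polynomial in
$(k,s,d,\partial d)$ without constant or linear terms, and ${\cal I}_\epsilon$ is
a polynomial in $(h,k,s,d,\partial d)$ without constant term. We write both with
tensor contractions only.

\sub{3. Choice of couplings}

The fields $u_i$ are the components of $\tau,f,h,d,k,s$, now treated as
independent. For the system \eqref{sys} we take
\begin{align}\label{grav}
\tau&=T-N(Ck,Cs,Cd,\partial Cd),\nonumber\\
f_\nu&=(1-a^2m^2)\,Cf_\nu+\frac{4a^2}\epsilon\,\partial_\mu C\tau_{\mu\nu},
\nonumber\\
h_{\mu\nu}&=(1-a^2\epsilon m^2)\,Ch_{\mu\nu}+a^2\big[4C\bar\tau_{\mu\nu}
-(1-\epsilon)(\partial_\mu Cf_\nu+\partial_\nu Cf_\mu)\big],\nonumber\\
d_{\lambda\mu\nu}&=\partial_\lambda Ch_{\mu\nu},\nonumber\\
k&=-Ch-\tfrac12\big[(Ch)(Ck)+(Ck)(Ch)\big],\nonumber\\
s&=\tfrac12\big[\det(\delta+Ch)-1-(Cs)^2\big],
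\end{align}
together with
\be\label{F0}
F_0=M^2\big[T^{\mu\nu}(\delta+Ch)_{\mu\nu}
-{\cal I}_\epsilon(Ch,Ck,Cs,Cd,\partial Cd)\big].
\ee
The list of monomials can be taken independent of $a,\epsilon,M,\ell$ and $L$.
This fixes $n_b$ and $q$ once and for all.

For the order of fields in eq.~\eqref{grav} the matrix ${\sf a}$ is triangular.
Its diagonal entries are $0$, $1-a^2m^2$ and $1-a^2\epsilon m^2$. Since $r$ is
exponentially small in $1/a$, condition \eqref{cond} holds for all sufficiently
small $a$.

\sub{4. The limit}

Let $T$ be band limited. All limits are taken order by order in $T$.

{\it First, $L\to\infty$.} Write $\Phi=M^2\Phi_a$. Eqs.~\eqref{grav} and
\eqref{F0} are covariant under signed permutations of the axes, so that
$\Phi_a[T^{\cal R}]=\Phi_a[T]$. Eqs.~\eqref{id} and \eqref{lim} give
$Z[0]\neq0$ for large $L$, and
\be\label{Wlim}
\lim_{L\to\infty}\big(W[J]-W[0]\big)=M^2\Phi_a[T]
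+\ln\frac{\sum_{\cal R}e^{\Lambda[T^{\cal R}]}}{384\,e^{\Lambda[0]}} .
\ee

{\it Second, $M\to\infty$.} Neither $\Phi_a$ nor $\Lambda$ depends on $M$. After
division by $M^2$ only $\Phi_a$ survives.

{\it Third, $a\to0$.} Each order in $T$ involves only finitely many momenta. For
each of them, and for $m'^2=m^2$ or $\epsilon m^2$,
\be
C(p)\to1,\qquad
\frac{a^2}{1-(1-a^2m'^2)C(p)}\to\frac1{m'^2+p^2}.
\ee
The second and third lines of eq.~\eqref{grav} become eq.~\eqref{inv}. The last
three lines become the definitions of $d$, $k$ and $s$. By induction on the
order, $h$ converges to the formal solution $h[T]$ of
$\delta I_\epsilon/\delta h=T$. Consequently
\be
\Phi_a[T]\to W_\epsilon[T]=\int d^4x\;T^{\mu\nu}(\delta+h[T])_{\mu\nu}
-I_\epsilon\big[h[T]\big].
\ee
This is the Legendre transform of $I_\epsilon$. Its linear term is
$\int\tr T$ and its Hessian is $K_\epsilon^{-1}$.

{\it Fourth, the Legendre transform on the lattice.} We need an invertible
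Hessian of $W$ for all lattice momenta. Add the term
$\frac\gamma2\,\tr J^2\,w_e(\beta;0)$ to $w_e$. This shifts the Hessian by
$\gamma$ times the identity, so it is invertible for all sufficiently small
$\gamma\ne0$. The Taylor coefficients of $W$ are continuous in $\gamma$. By the
inverse function theorem $\Gamma$ is then analytic near $\bar g$.

The functional $W$ is invariant under translations of the cell lattice. A proper
vertex with momenta $p_1\dots p_n$ is therefore a finite sum of tree diagrams.
These are built from the Fourier coefficients of $W$ up to order $n$ and from
the inverse Hessian, all evaluated at partial sums of the $p_i$. The vertex is a
rational function of finitely many coefficients of $W$. This function is
continuous at the coefficients of $W_\epsilon$, because $K_\epsilon^{-1}(p)$ is
invertible. With the normalization \eqref{JT}, $\Gamma/M^2$ is the Legendre
transform of $W/M^2$ with respect to $T$.

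Now put $\epsilon_j=1/j$ and consider the finitely many vertices with $n\le j$
and $|p_i|\le j/\ell$. Choose successively $a_j$ small, $M_j\geq j/\ell$ large,
$L_j\geq j$ large and $\gamma_j$ small. By the first three steps we can arrange
that these vertices of $\Gamma_j/M_j^2$ differ from those of $I_{\epsilon_j}$ by
less than $1/j$. We can require the same accuracy for $\bar g_j-\delta$, and for
the corresponding Fourier coefficients of $W_j/M_j^2-W_{\epsilon_j}$ of order
two. Since $I_\epsilon-I$ is proportional to $\epsilon$, eq.~\eqref{main}
follows. For a conserved source eq.~\eqref{inv} gives $f=0$ and
$h=4\bar T/(p^2+\epsilon m^2)$ in linear order. This proves eq.~\eqref{prop}.

\sub{5. The six criteria}

The limiting effective action is invariant under general coordinate
transformations, which is criterion (3). It consists of the two-derivative term
alone, with vanishing cosmological constant, which gives (6).
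Eq.~\eqref{prop} is the exchange amplitude of a massless spin-two field. The
coefficient $\frac12$ of the trace is the one of general relativity, and there
is no additional scalar exchange. By eq.~\eqref{main} all self-interactions of
this field are those of Einstein's theory. This is criterion (5).

Our couplings are real. One may add to $S$ its complex conjugate, as in
ref.~\cite{GS}, and use the metric $\frac12(\tilde g+\tilde g^*)$. The integral
then factorizes into two equal copies, $W[J]\to2W[J/2]$, and $\Gamma$ is simply
doubled.

If $\epsilon$ is held fixed, the same proof gives the limit $I_\epsilon$. These
models are lattice diffeomorphism invariant and have a continuum limit with
propagating fields. Their effective action is not diffeomorphism symmetric. This
is the second counterexample announced in sect.~\ref{exact}.

\section{Minkowski signature}
\label{mink}

For Minkowski signature we replace $\delta\to\eta={\rm diag}(-1,1,1,1)$ in all
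tensor contractions and backgrounds of sect.~\ref{gravity}. We also replace
$\det\to-\det$ in eq.~\eqref{grav}, and $M^2\to iM^2$ in eqs.~\eqref{JT} and
\eqref{F0}. In eq.~\eqref{Ie} we set $m^2\to-im^2$, which is Feynman's
prescription. The kernel $C$ is unchanged.

Both equations \eqref{inv} now have the form $(p^2-im'^2)\,u=j$, with
$p^2=\eta^{\mu\nu}p_\mu p_\nu$. In place of the euclidean recursion
$u=(1-a^2m'^2)Cu+a^2j$ we use
\be\label{A}
u={\cal A}u+ia^2j,\qquad
{\cal A}=(1-a^2m'^2)\big(2C-C^2+ia^2\eta^{\mu\nu}\partial_\mu\partial_\nu C^2\big).
\ee
With the auxiliary fields $C_\kappa u$ this is again a system of type
\eqref{sys}. For $a\to0$ one has $1-{\cal A}(p)=a^2(m'^2+ip^2)+O(a^4)$, as
required.

Put $X=1-C(p)\in[0,1)$. From $1/C(p)\ge1+a^2\sum_\mu p_\mu^2$ we get
$a^2|p^2|C(p)^2\le X$. Therefore
\be\label{Anorm}
|{\cal A}(p)|^2\le(1-a^2m'^2)^2\big[(1-X^2)^2+X^2\big]\le(1-a^2m'^2)^2<1 .
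\ee
The iteration converges, but only through cancellations, and condition
\eqref{cond} fails.

We handle this with a boundary term $\rho_Q$ under the integral \eqref{Z}, of the
general kind admitted in ref.~\cite{GS}. It is constructed in appendix C. It
involves five time slices and contains none of the gravitational couplings. It
selects one frame, and it restricts the total number of iterations of ${\cal A}$
to at most $Q$. We show there that eq.~\eqref{lim} is recovered for band limited
$T$ if $L\to\infty$ is followed by $Q\to\infty$. We average $\rho_Q$ over
translations of the cell lattice, which preserves this limit and makes $W$
translation invariant.

The remaining steps of sect.~\ref{gravity} apply without change. We obtain a
sequence of models with fixed $q$, complex couplings and $\bar g_j\to\eta$, for
which
\be
\frac{\Gamma_j}{M_j^2}\to-\frac i2\int d^4x\,\sqrt{-g}\,R
\ee
vertex by vertex. The limiting field equations are the Lorentzian Einstein
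equations. Modulo gauge modes, their plane wave solutions are the two helicity
states on the light cone. The lattice action remains invariant under all
$\pi/2$-rotations. The time direction is chosen by the boundary term among
equivalent frames.

\section{Conclusions and discussion}
\label{concl}

A local Grassmann integral with a fixed number of flavors can obey all six
criteria of ref.~\cite{GS}. Its collective metric has the graviton propagator
and all proper vertices of general relativity in the continuum limit. Local
Lorentz and gauge symmetries are exact at every lattice distance.

The scope of this statement is limited in three ways. First, the convergence is
vertex by vertex on a torus of fixed size, and we give no rate. Second, only the
leading order in $1/(M\ell)^2$ is controlled. The second term in
eq.~\eqref{Wlim} is not the one-loop correction of quantum general relativity,
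and we make no claim about its symmetry. Third, the weights have both signs, and
we have not established reflection positivity or a unitary time evolution.

The identity \eqref{id} also shows what the microscopic symmetries can achieve.
Any vertex model of the form \eqref{Zv} can be given local Lorentz symmetry and
lattice diffeomorphism invariance. These properties cannot by themselves protect
the graviton mass or select Einstein's theory. For the two-flavor model,
criterion (3) therefore needs a dynamical argument, just as (5) and (6) do. The
natural next questions are whether positivity can be added to the six criteria,
and whether they can be met without tuning.

\section*{APPENDIX A: RIGIDITY OF FRAMES}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove eq.~\eqref{id} with the integration rule that follows
eq.~\eqref{alg}. Fix a coloring that gives a nonzero contribution.

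\sub{1. Every cell is used once}

The term of type $t$ in ${\cal L}(y)$ contains a field of each of the eight
colors $t+e$. It vanishes unless the eight sites of $y$ have exactly these
colors. This set of colors determines $t$, so each cell has at most one type.
The term contains one factor $\theta^{t,e}$ at every site of the cell. Its square
vanishes.

A site of color $c$ has the eight fields $\theta^{c-e,e}$, which belong to eight
different types. Each must be supplied by an adjacent cell of the corresponding
type. The site lies in exactly eight cells. All of them must therefore occur in
the expansion of $e^{-S}$, with eight different types. It follows that every cell
occurs exactly once.

Let $\omega:{\mathbb Z}_L^4\to{\mathbb Z}_6^4$ assign to each site its color and
to each cell its type. We have shown that $\omega$ maps the eight neighbors of
any point bijectively to the neighbors of its image.

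\sub{2. The map $\omega$ is affine}

Define a permutation $\pi_x$ of the eight directions by
$\pi_x(e)=\omega(x+e)-\omega(x)$. A plaquette is mapped to a closed path of four
steps. By local bijectivity this path never reverses a step. It cannot wind
around ${\mathbb Z}_6^4$, so it is again a plaquette. For $e\perp e'$ this gives
\be
\pi_x(e)\perp\pi_x(e'),\qquad\pi_{x+e}(e')=\pi_x(e').
\ee
By the first relation, $\pi_x$ maps the six directions orthogonal to $e$ onto the
six directions orthogonal to $\pi_x(e)$. Hence $\pi_x(-e)=-\pi_x(e)$, and
$\pi_x$ is a signed permutation matrix. The second relation, together with
$\pi_{x+e}(-e)=-\pi_x(e)$, gives $\pi_{x+e}=\pi_x$. We conclude that
$\omega(x)={\cal R}x+b$ with $b$ even. All $384\cdot648$ such maps exist, since
six divides $L$.

\sub{3. Contribution of a frame}

Take $\omega(x)=x$ mod $6$. In a cell of type $t$ one has
$D_\mu\theta^{t,v_\nu}=\delta_{\mu\nu}\theta^{t,v_\nu}(y+v_\nu)$. The prefactors
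of ${\cal P}_t$ in $-{\cal L}$ therefore saturate all fields $\theta$ with
coefficient one. The factors $\hat\Pi$ saturate the unused fields.

The term $(t,A)$ of eq.~\eqref{g} requires both colors $t\pm v_\rho$ in the cell.
Their only common neighbor in ${\mathbb Z}_6^4$ is $t$, so only $t=\omega(y)$
contributes. The source factor of the cell becomes
\be
\prod_A\big(1+J^{\rho\sigma}(y)\,\zeta_1^{t,A}(y+v_\rho)\,
\zeta_2^{t,A}(y+v_\sigma)\,\zeta_3^{t,A}(y-v_\rho)\big).
\ee
Integration over the fields $\zeta$ turns $w_U$ in eq.~\eqref{P} into
$w_U\prod_{A\in U}J^{\rho\sigma}$. The sum over $U$ gives $w_e(\beta;J)$.

The field $\xi^{t,e,i}(y+e)$ occurs in two places. It has the power $\beta$ in
the first bracket of the cell $y$. It has the power $1-\beta'$ in the second
bracket of the cell $y+e-v_0$, which represents the odd point $y+e$. Here $\beta$
and $\beta'$ refer to the same bit of the bond between $y$ and $y+e$. The
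integral gives $\delta_{\beta\beta'}$. The contribution of this frame is
$Z_v[J]$.

A general frame is reduced to this one by relabeling the points,
$x\to{\cal R}x+b$. Each cell acquires a factor $\det{\cal R}$, and these factors
cancel because the number $L^4/2$ of cells is even. The source is rotated and
translated. Since $Z_v$ is invariant under even translations, the sum over $b$
gives the factor $648$ in eq.~\eqref{id}.

\section*{APPENDIX B: CONVERGENCE OF THE LINE GAS}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

We prove eq.~\eqref{lim}.

\sub{1. Graphs}

Expand the weight of every point into the alternatives (i)--(iii). Consider one
channel and one straight circle around the torus in its direction. If no line of
this channel starts or ends on the circle, it is either empty or completely
occupied. These two states sum to $1+r$. We take $Z_*$ to be the product of
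$1+r$ over all pairs of channels and circles. After division by $Z_*$, every pair
that does carry a start has a factor $1/(1+r)$.

All other occupied bonds form links. A link starts at a leg of a vertex, the
parent. It runs through three corners and ends at a vertex, the child. Each of
its four segments has between $1$ and $L-1$ bonds, so parent and child are
different. We obtain a directed graph in which every leg $U_{i\kappa}$ has one
child from $F_i$. Every vertex has one parent, except for those from $F_0$,
which have none. Each connected component is therefore either a tree with a root
from $F_0$, or a single cycle of length at least two with trees attached.
Components of the second kind contain no vertex from $F_0$.

A configuration is fixed by the graph, the positions of its vertices and the
orientations of the segments. For $n_v$ vertices we sum over labeled graphs and
divide by $n_v!$.

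\sub{2. Limit for a fixed graph}

Call the positions generic if any two vertices differ in all four coordinates.
For a link from $x$ to $x'$ the corners are at
$(x'^0,\dots,x'^\mu,x^{\mu+1},\dots,x^3)$, with $\mu=0,1,2$. Each corner has the
coordinate $x'^0$ of the child and the coordinate $x^3$ of the parent. Since the
child determines the link, all corners and vertices lie at different points for
generic positions. Two segments in the same channel belong to links with
different parents and different children. They therefore lie on different
circles.

Generic positions are thus allowed for all orientations. A segment of length
$l$ has the weight $e^{-l/a}/[2a(1-r)]$, times $\pm1/a$ if it carries the
derivative. The sum over the orientations of the four segments gives exactly
$C_\kappa(x-x')$, where positions are now measured in physical units.

For other positions some configurations are forbidden, and several segments may
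share one factor $1/(1+r)$. In all cases the absolute weight of a link, summed
over orientations, is bounded by
\be\label{bound}
(1+r)^4\,a^{-|\kappa|}\,C(x-x').
\ee
For a fixed graph the fraction of non-generic positions is $O(1/L)$. The sum over
positions, with weight $2\Delta^4$ for each vertex, is then a Riemann sum. It
converges to the continuum amplitude
\be\label{amp}
\int\prod_vd^4x_v\;w_{\alpha(v)}\big(T(x_v)\big)
\prod_{\rm links}C_\kappa(x_{\rm parent}-x_{\rm child}).
\ee

\sub{3. Uniform bound}

By condition \eqref{cond} we can choose $B>(1+r)^4$ such that $B{\sf a}$ has
spectral radius below one. The Riemann sum of $C$ tends to one. For large $L$ the
sum of eq.~\eqref{bound} over the position of the child is therefore at most
$Ba^{-|\kappa|}$. In a component with a cycle we bound one link of the cycle by
its supremum, which leaves a tree. Summing from the leaves upwards, every
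connected graph is bounded, independently of $L$, by
\be\label{cb}
\ell^4\max(1,\sup C)\,\prod_v\sup|w_{\alpha(v)}|\,
\prod_{\rm links}Ba^{-|\kappa|}.
\ee

Consider a connected graph of order $n$ in $T$. It has at most $n$ vertices
without legs, because $F_i(0,0)=0$. The number of links does not exceed the
number of vertices, so it also has at most $n$ vertices with two or more legs.
Apart from a possible root and the $n$ vertices that carry $T$, all other
vertices have one leg and a constant weight. For $n\ge1$ the graph therefore
arises from one of finitely many skeletons by inserting chains of such vertices.
The sum over a chain is bounded by entries of $(1-B{\sf a})^{-1}$. For $n=0$
there are only pure cycles, bounded by a multiple of $\sum_k\tr(B{\sf a})^k$.

The bounds \eqref{cb} thus have a finite sum in every order in $T$. The same
holds for the exponential of this sum, which bounds the sum over all graphs. By
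dominated convergence the limit $L\to\infty$ can be taken graph by graph.

\sub{4. Summation}

The amplitudes \eqref{amp} factorize over components, so their sum is the
exponential of the connected ones. Let $u_i(x)$ be the sum of all trees whose top
vertex belongs to $F_i$ and sits at $x$. Removing the top vertex shows that the
$u_i$ solve eq.~\eqref{sys}. Trees with a root from $F_0$ therefore sum to
$\Phi$. At a vertex on a cycle, one leg continues the cycle and all other legs
carry trees. The sum over these choices is the kernel of ${\cal B}$. Cycles of
length $k$ contribute ${\rm Tr}\,{\cal B}^k/k$. This proves eq.~\eqref{lim}.

\section*{APPENDIX C: BOUNDARY TERM FOR MINKOWSKI SIGNATURE}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

\sub{1. Construction}

We call a vertex marked if it comes from a term ${\cal A}u$ in eq.~\eqref{A}. Add
one channel oriented along $+v_0$, with bond weight one. Every marked vertex
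starts a line in this channel, with weight two. The end of such a line, with
weight one, is a new alternative at even points. Circles without start or end
contribute a factor two, which we include in $Z_*$.

For each type reserve two more pairs of fields, each pair with colors
$t+v_0$ and $t-v_0$, and enlarge $q$ accordingly. Let $N_1^t(y)$ and $N_2^t(y)$ be
the products of the two cell sums within each pair. As in appendix A, they vanish
unless $\omega(y)=t$. Multiply ${\cal P}_t$ by $1+N_1^t$. An insertion of
$N_1^t(y)$ under the integral then gives the factor $\delta_{\omega(y),t}$.
Multiply by $N_2^t$ all terms of ${\cal P}_t$ except those for the new
alternative. A line of the new channel then ends at $y$ precisely if $N_2^t(y)$
is inserted. The action keeps the form \eqref{S} and all its symmetries.

With types taken modulo six, the boundary term is
\be
\rho_Q=N_1^0(0)\prod_\mu N_1^{2v_\mu}(2v_\mu)\;
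\sum_{k=0}^Q\frac1{k!}\Big(\sum_{y^0\in\{0,1\}}N_2^y(y)\Big)^k .
\ee
The first five factors enforce $\omega(x)=x$ mod $6$. The last factor sums over
all sets of at most $Q$ end points in the slices $y^0=0,1$. Every circle in the
time direction has exactly one even point in these slices. For generic positions
outside the two slices, each marked vertex therefore has exactly one allowed
line to the boundary. It has net weight one and obstructs no other line. The
boundary term retains the graphs with at most $Q$ marked vertices.

\sub{2. The limits $L\to\infty$ and $Q\to\infty$}

Without the marked vertices the linear part of the system is strictly
triangular. Chains of unmarked one-leg vertices with constant weight then have
bounded length. At fixed $Q$ and fixed order in $T$ there are only finitely many
graphs. Their limit $L\to\infty$ follows from appendix B.2.

Give each marked vertex a weight $\lambda$, which replaces ${\cal A}$ by
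$\lambda{\cal A}$. The limit just obtained is the Taylor polynomial of degree $Q$
in $\lambda$ of $e^{\Phi+\Lambda}$, evaluated at $\lambda=1$. It remains to show
that each order in $T$ of this function is analytic in the disk
$|\lambda|<(1-a^2\epsilon m^2)^{-1}$, whose radius exceeds one.

By eq.~\eqref{Anorm} the operators $1-\lambda{\cal A}$ have bounded inverses in
this disk. Since the system is block triangular, so does
$1-{\cal B}|_{T=0}$. For band limited $T$, each order of the solution $u$ is then
band limited and analytic in $\lambda$, and $\Phi$ is analytic as well.

The kernels $C_\kappa$ are bounded. Each order of ${\cal B}$ is therefore an
analytic family of Hilbert-Schmidt operators. The series in eq.~\eqref{lim} is
the expansion of
\be
e^\Lambda=1/{\det}_2(1-{\cal B}).
\ee
The regularized determinant ${\det}_2(1-{\cal B})$ is an entire function on the
Hilbert-Schmidt operators, and it vanishes exactly when $1-{\cal B}$ is not
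invertible \cite{Simon}. Each order of $e^\Lambda$ in $T$ is thus analytic in the
disk, and the order zero does not vanish. The Taylor polynomials converge at
$\lambda=1$, which gives eq.~\eqref{lim}.

Finally, averaging $\rho_Q$ over even translations leaves the Fourier
coefficients of $Z$ with zero total momentum unchanged and removes all others.
The others vanish in the limit anyway, so the limit is not affected.

\end{document}
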